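\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\allowdisplaybreaks

\title[Riesz transforms and scalar curvature]{Riesz transforms on three-manifolds\\ and scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension three the scalar curvature alone controls the Riesz transform up to the exponent $3$. If a complete three-manifold satisfies the Sobolev inequality, has finite second Betti number, and the negative part of its scalar curvature is in $L^{3/2}$, then the Riesz transform is bounded on $L^p$ for $1<p<3$. No Ricci bound, doubling property or Poincar\'e inequality is assumed. The exponent is optimal, no hypothesis can be dropped, and the statement is false in all higher dimensions.
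\end{abstract}

\maketitle

\section{Introduction and main results}

In Euclidean space, $\nabla\Delta^{-1/2}$ is a Calder\'on--Zygmund operator and is therefore bounded on $L^p$ for every $1<p<\infty$. Strichartz \cite{Str} asked what remains of this on a complete manifold. The range $1<p\le2$ is now understood: Chen, Jiang, Li and Li \cite{CJLL} have proved boundedness on every complete non-compact manifold, removing the assumptions of Coulhon and Duong \cite{CD}.

For $p>2$ the answer depends on the geometry, and the problem is to find out which geometric quantities decide it. One line of work reduces the question to gradient estimates for the heat semigroup or for harmonic functions \cite{ACDH,CJKS,Ji,CDLY}. These estimates still have to be verified. The curvature conditions known to give them bear on the Ricci tensor, because they are used through the Bochner formula. This is so in Bakry's theorem for $\Ric\ge0$ \cite{Ba}, and in the results under a Sobolev inequality or Gaussian bounds with an integrable negative part $\Ric_-$, due to Devyver \cite{De}, Chen, Magniez and Ouhabaz \cite{CMO} and, most recently, He \cite{He}. The weighted theory of Auscher and Martell \cite{AM} takes the unweighted range as an input, and so depends on the same question.

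The purpose of this article is to show that in dimension three the Ricci tensor can be replaced by its trace. To our knowledge, no bound for the Riesz transform above $L^2$ was previously known from a condition on the scalar curvature.

Let $(M,g)$ be a complete, connected, non-compact Riemannian manifold with volume $\mu$ and non-negative Laplace--Beltrami operator $\Delta$. Write $\T=\nabla\Delta^{-1/2}$, and let $q_+$ be the supremum of the $p$ for which
$$
\|\T f\|_p\le C_p\|f\|_p,\qquad f\in L^2\cap L^p. \eqno (R_p)
$$
Let $S$ be the scalar curvature and $S_-=\max(-S,0)$. Let $b(M)$ be the dimension of the compactly supported de Rham cohomology group $H^1_c(M)$. For an orientable three-manifold this is the second Betti number. We consider, in dimension three, the scale-invariant conditions
\begin{align}
&\|f\|_6^2\le A\,\|\nabla f\|_2^2\quad\text{for all }f\in C_c^\infty(M),\tag{H1}\\
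&b(M)\le b<\infty,\tag{H2}\\
&\|S_-\|_{3/2}\le\kappa<\infty.\tag{H3}
\end{align}
No smallness is required, and (H3) holds with $\kappa=0$ when $S\ge0$.

\begin{theor}\label{main}
Let $M$ be a complete non-compact three-manifold satisfying {\rm (H1)}, {\rm (H2)} and {\rm (H3)}.
\begin{enumerate}
\item[(i)] $(R_p)$ holds for all $1<p<3$.
\item[(ii)] At the endpoint, $\|\nabla e^{-t\Delta}f\|_3\le C\,t^{-1/2}\|f\|_3$ for all $t>0$ and $f\in L^3$.
\end{enumerate}
The constants depend only on $A$, $b$, $\kappa$ and, in {\rm (i)}, on $p$.
\end{theor}

In particular $q_+\ge3$. Inserting this in \cite[Theorems 1.2 and 4.1]{AM} gives the following statement, where $A_p$ and $RH_s$ are the Muckenhoupt and reverse H\"older classes.

\begin{corol}\label{weights}
Assume moreover that $\mu$ is doubling and that the heat kernel has Gaussian upper bounds; both hold if $\mu(B(x,r))\le Cr^3$ for all $x,r$. If $1<p<3$ and $w\in A_p(\mu)\cap RH_{(3/p)'}(\mu)$, then $\T$ and its iterated commutators with a {\rm BMO} function are bounded on $L^p(w\,d\mu)$. If $w\in A_1(\mu)\cap RH_{3/2}(\mu)$, then $\T$ is of weak type $(1,1)$ for $w\,d\mu$.
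\end{corol}

The exponent, the hypotheses and the dimension in Theorem \ref{main} are all needed.

\begin{theor}\label{sharp}\
\begin{enumerate}
\item[(i)] There is a complete scalar-flat three-manifold satisfying {\rm (H1)} and {\rm (H2)} on which $(R_3)$ fails.
\item[(ii)] For each of the three hypotheses, there is a complete three-manifold which satisfies the other two and has $q_+=2$.
\item[(iii)] For every $n\ge4$ there is a complete scalar-flat metric on $\RR^n$ which satisfies the Euclidean Sobolev inequality and has $q_+=2$.
\end{enumerate}
\end{theor}

The proof of Theorem \ref{main} starts from Stern's observation \cite{Stern} that, for a harmonic function in dimension three, the Ricci term in the Bochner formula can be traded for $S$ and the Euler characteristic of the level sets. Munteanu and Wang \cite{MW} and Colding and Minicozzi \cite{CM} used this to estimate the gradient of the Green function; see also \cite{AMO}. We need a variant of their estimates, Lemma \ref{green} below.

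Bounds on $L^p$ require the resolvent kernel rather than the Green function. That kernel may have local minima, and the topology of its level sets is then out of control. Our main idea is to divide it by a random solution $\phi$ of the same equation, with poles on a Poisson process. The quotient is a Green function for the conformal metric $\phi^4g$, and its level sets have few components on average. Since $\EE\,\phi=1$, taking expectations recovers the original kernel. This gives (ii), and also shows that the gradient of the resolvent has almost half a derivative in $L^2$. An interpolation argument turns that regularity into (i).

Section \ref{applic} gives applications, Section \ref{proof} proves Theorem \ref{main}, and Section \ref{counter} proves Theorem \ref{sharp}.

\section{Applications}\label{applic}

\subsection{Square roots and the Hodge projection}
Under the assumptions of Theorem \ref{main}, both $\T$ and $\T^*$ are bounded on $L^p$ for $3/2<p<3$. In this range, therefore,
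$$
\|\nabla f\|_p\simeq\|\Delta^{1/2}f\|_p,\qquad f\in C_c^\infty(M),
$$
and the orthogonal projection $\Pi=\T\T^*$ onto the $L^2$ closure of $\nabla C_c^\infty(M)$ is bounded on $L^p$. Equivalently, the variational solution of $\Delta u=\dv F$ satisfies the Calder\'on--Zygmund estimate $\|\nabla u\|_p\le C\|F\|_p$, with a constant depending only on $p,A,b,\kappa$.

\subsection{Uniformly Euclidean metrics}
Let $g$ be a smooth metric on $\RR^3$ which is comparable to the Euclidean one and has $S_-\in L^{3/2}$. Then (H1) and (H2) hold, and so does Corollary \ref{weights}. The doubling property and the $L^2$-Poincar\'e inequality hold as well. In that setting the estimate in (ii) is equivalent to $(R_3)$ and is open-ended \cite[Theorem 1.9 and Corollary 1.10]{CJKS}. Hence $q_+>3$, however large the ellipticity ratio of $g$.

\subsection{Brill--Lindquist metrics}
Let $\phi=1+\sum_{i=1}^Nm_i|x-a_i|^{-1}$ with $m_i>0$. The metric $\phi^4dx^2$ on $\RR^3\setminus\{a_1,\dots,a_N\}$ is complete and scalar-flat, has $b=N$, and satisfies (H1) with the Euclidean constant (see \eqref{ground} below). So for $p<3$ the norm of $\T$ on $L^p$ is bounded in terms of $p$ and $N$ alone, whatever the masses and the positions.

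\subsection{Integrable Ricci curvature}
One has $S_-\le3\Ric_-$. Moreover, (H1) and $\Ric_-\in L^{3/2}$ imply (H2), because $H^1_c(M)$ then injects into the finite-dimensional space of $L^2$ harmonic one-forms \cite{Ca}. So these two conditions give $(R_p)$ for $1<p<3$, with no pointwise curvature bound and no volume assumption.

\section{Proof of the main result}\label{proof}

Constants depend only on $A,b,\kappa$ and on their subscripts, and integrals are taken with respect to the volume unless otherwise indicated. Let $L=\nabla^*\nabla$ be the connection Laplacian on vector fields. On a complete manifold, smooth compactly supported functions and fields are cores for $\Delta$ and $L$ in $L^2$, and for $\Delta$ in $L^p$, $1<p<\infty$ \cite{Str}. Also $|e^{-tL}Y|\le e^{-t\Delta}|Y|$ \cite{HSU}.

The theorem follows from two propositions. The first contains all the geometry.

\begin{prop}\label{key}
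Assume {\rm (H1)--(H3)} and let $0<s<1/2$. For all $r>0$, $\Lambda\ge1$, $f\in C_c^\infty(M)$ and $Y\in C_c^\infty(M;TM)$,
\begin{align}
r\,\|\nabla f\|_3&\le C\,\|(I+r^2\Delta)f\|_3,\label{G3}\\
r\,|\langle\nabla f,LY\rangle|&\le C_s\,\Lambda^{-s}\,\|(I+r^2\Delta)f\|_2\,
\big(\|LY\|_2+\Lambda r^{-1}\|\nabla Y\|_2\big).\label{smooth}
\end{align}
\end{prop}

\begin{prop}\label{criterion}
If \eqref{smooth} holds on a complete non-compact manifold for some $s>0$, then $(R_p)$ holds for $2<p<2+2s$, with a constant depending only on $p$, $s$, $C_s$ and the dimension.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
For $1<p\le2$, $(R_p)$ holds with a constant depending only on $p$ by \cite[Corollary 1.2]{CJLL}. For $2<p<3$, choose $s<1/2$ with $p<2+2s$ and apply the two propositions. For (ii), extend \eqref{G3} to the domain of $\Delta$ in $L^3$, apply it to $e^{-t\Delta}f$ with $r^2=t$, and use the analyticity of the semigroup.
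\end{proof}

\subsection{Proof of Proposition \ref{criterion}}
We use two inequalities of Stein, valid on every complete manifold for $1<q<\infty$ (see \cite{St,CDL}). With $f_r=r\Delta^{1/2}e^{-r\Delta^{1/2}}f$, they read
\begin{equation}\label{stein}
\Big\|\sup_{t>0}|e^{-t\Delta}f|\Big\|_q+\Big\|\Big(\int_0^\infty|f_r|^2\,\frac{dr}r\Big)^{1/2}\Big\|_q\le C_q\|f\|_q .
\end{equation}
We also need, for $1<q\le2$ and $Y_t=e^{-tL}Y$,
\begin{equation}\label{vertical}
\Big\|\Big(\int_0^\infty|\nabla Y_t|^2\,dt\Big)^{1/2}\Big\|_q\le C_q\|Y\|_q .
\end{equation}
The scalar argument of \cite{St,CDL} applies. For $\eta>0$, integration by parts gives
$$
\frac d{dt}\int\big((|Y_t|^2+\eta^2)^{q/2}-\eta^q\big)\le-q(q-1)\int(|Y_t|^2+\eta^2)^{q/2-1}|\nabla Y_t|^2 .
$$
Integrate in $t$, let $\eta\to0$, and use $|Y_t|\le Y^*:=\sup_te^{-t\Delta}|Y|$. This gives
$\int(Y^*)^{q-2}\int_0^\infty|\nabla Y_t|^2\,dt\le C_q\|Y\|_q^q$.
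H\"older's inequality and \eqref{stein} yield \eqref{vertical}.

By the spectral theorem, $\T f=\int_0^\infty\nabla f_r\,dr$ in $L^2$. Fix a compact interval $I\subset(0,\infty)$ and set
$$
\T_lf=\int_Ie^{-4^{-l}r^2L}\,\nabla f_r\,dr,\qquad l=0,1,2,\dots
$$
Then $\T_lf\to\int_I\nabla f_r\,dr$ in $L^2$ as $l\to\infty$. By Fatou's lemma it suffices to bound $\T_l$ on $L^p$ uniformly in $l$ and $I$.

Let $2\le q<\infty$. Moving the gradient onto $Y$ and using \eqref{stein} and \eqref{vertical}, we get
$$
|\langle\T_lf,Y\rangle|\le C\int_M\int_I|f_r|\,|\nabla Y_{4^{-l}r^2}|\,dr\le C_q\,2^l\,\|f\|_q\|Y\|_{q'} .
$$
Thus $\|\T_l\|_{q\to q}\le C_q2^l$.

Next let $\zeta(z)=e^{-z/4}-e^{-z}$ and $t=4^{-l}r^2$. Apply \eqref{smooth}, extended to the domains of $\Delta$ and $L$, to $f_r$ and $L^{-1}\zeta(tL)Y$ with $\Lambda=2^l$. Since $\Lambda/r=t^{-1/2}$,
\begin{multline*}
|\langle(\T_{l+1}-\T_l)f,Y\rangle|\\
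\le C_s2^{-ls}\int_I\|(I+r^2\Delta)f_r\|_2\,\big(\|\zeta(tL)Y\|_2+\|(tL)^{-1/2}\zeta(tL)Y\|_2\big)\frac{dr}r .
\end{multline*}
The Cauchy--Schwarz inequality and the spectral theorem give $\|\T_{l+1}-\T_l\|_{2\to2}\le C_s2^{-ls}$.

By interpolation, if $1/p=(1-\vartheta)/2+\vartheta/q$, then
$$
\|\T_{l+1}-\T_l\|_{p\to p}\le C_{q,s}\,2^{l(\vartheta-(1-\vartheta)s)} .
$$
As $q\to\infty$, the coefficient of $l$ tends to $1-(2+2s)/p<0$. For $q$ large these norms are therefore summable. Since $\T_0$ is bounded on $L^p$, the proof is complete. \qed

\subsection{The Green function}
Under (H1) the heat kernel satisfies $p_t(x,y)\le Ct^{-3/2}e^{-d(x,y)^2/5t}$ \cite{Va,Da}. So the minimal Green function $G_y=\int_0^\infty p_t(\cdot,y)\,dt$ is finite off $y$ and tends to $0$ at infinity. Near $y$ it is comparable to $d^{-1}$, where $d=d(\cdot,y)$, and $|\nabla^jG_y|=O(d^{-1-j})$. Its flux through each regular level set is $1$, whence for $\Phi\ge0$
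\begin{equation}\label{flux}
\int\Phi(G_y)\,|\nabla G_y|^2=\int_0^\infty\Phi(t)\,dt .
\end{equation}

\begin{lemma}\label{top}
Let $\Sigma$ be a closed two-sided surface embedded in a three-manifold $N$. If $N\setminus\Sigma$ has $m$ relatively compact components, then $\Sigma$ has at most $b(N)+m$ components.
\end{lemma}

\begin{proof}
To each component of $\Sigma$ attach the differential of a step function across a thin collar. These closed forms are linearly independent. A combination of them vanishes in $H^1_c(N)$ only if it equals $d\psi$, where $\psi$ has compact support and is locally constant off the collars. Such functions $\psi$ form a space of dimension at most $m$.
\end{proof}

From now on $\omega(t)=t/(1+t)^2$. Quotients by the length of a gradient are set equal to $0$ where that gradient vanishes.

\begin{lemma}\label{green}
Let $N$ be a complete three-manifold satisfying {\rm (H1)}, with $b(N)<\infty$ and $S_-\in L^{3/2}\cap L^2$. Let $u=\lambda G_y$ with $\lambda>0$, and let $\nu(t)$ be the number of components of a regular level set $\{u=t\}$. Then $\nu\le b(N)+1$ and, with an absolute constant $C_0$,
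$$
\int\omega(u)\Big(|\nabla\log u|^3+\frac{|\nabla^2u|^2}{u\,|\nabla u|}\Big)
\le C_0\int_0^\infty\frac{\nu(t)\,dt}{(1+t)^2}+C_0\int\omega(u)\,S_-^{3/2}.
$$
\end{lemma}

\begin{proof}
The bound on $\nu$ follows from the maximum principle and Lemma \ref{top}. For a function $v$ put
$$
Q_v=\frac{|\nabla^2v|^2}{|\nabla v|},\qquad J_v=\nabla v\cdot\nabla|\nabla v|,
$$
so that $|J_v|\le Q_v^{1/2}|\nabla v|^{3/2}$. We write $Q,J$ when $v=u$.

\smallskip\noindent{\it Step 1.} We claim that if $\theta\ge0$ is smooth on $[0,\infty)$, constant near $0$ and supported in $[0,T]$, then
\begin{equation}\label{level}
\frac12\int\theta(u)Q+\int\theta'(u)J\le4\pi\int_0^\infty\theta\,\nu\,dt+\frac12\int\theta(u)S_-|\nabla u| .
\end{equation}
The difficulty is the boundary term at infinity, where nothing is known about $\nabla u$. To give it a sign we approximate $u$ by solutions of the nonlinear equation used in \cite{HKKZ}.

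Fix $\varepsilon>0$ and a small closed ball $B$ about $y$ on which $u>T+1$. Let $\Omega$ run through an exhaustion of $N$ by smooth bounded domains whose complements have no compact component. Choose a smooth $\rho>0$ on $\overline\Omega$ with $|\nabla\rho|\le1$, uniformly close to $\frac12\dist(\cdot,\partial\Omega)$, and put
$$
h=\chi\,\frac{2\varepsilon}{e^{\varepsilon\rho}-1},
$$
where $0\le\chi\le1$ is a fixed smooth function vanishing near $y$ and equal to $1$ off $B$. If the approximation is close enough, then on $\partial\Omega$ the function $h$ exceeds the absolute value of the mean curvature. Moreover
\begin{equation}\label{h}
|\nabla h|\le\varepsilon h+\tfrac12h^2\quad\text{off }B,
\end{equation}
and $h\to0$ in $C^1_{\rm loc}$ along the exhaustion. Solve
$$
\Delta v+h|\nabla v|=\lambda\delta_y\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
$$
To do so, write $v=\lambda G^\Omega_y+z$, where $G^\Omega$ is the Dirichlet Green function. With $\tau h$ in place of $h$, $0\le\tau\le1$, any solution $z$ satisfies a linear equation whose drift and right-hand side are bounded independently of $\tau$ and $z$. The maximum principle and the $W^{2,q}$ estimates give an a priori $C^{1,\alpha}$ bound, and the Leray--Schauder theorem applies \cite[Chapters 8, 9, 11]{GT}.

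Off $y$, the solution is locally in $W^{3,q}$ for all $q<\infty$, and it is smooth where $\nabla v\ne0$. Almost all its values are regular \cite{Fi}. The maximum principle gives $0<v\le u$ in $\Omega$, and Hopf's lemma gives $\nabla v\ne0$ on $\partial\Omega$. Integrating the equation against $1$ and against $\min(v,T)$, we obtain
\begin{equation}\label{energy}
\int h|\nabla v|\le\lambda,\qquad\int_{\{v<T\}}|\nabla v|^2\le\lambda T .
\end{equation}
By elliptic estimates and the minimality of $G_y$, $v\to u$ in $C^2_{\rm loc}(N\setminus\{y\})$ and $u-v\to0$ uniformly on $B$. So we may assume $v>T$ on $B$. The number $\nu_v(t)$ of components of a regular level set of $v$ is at most $b(N)+1$, by the maximum principle, the choice of $\Omega$ and Lemma \ref{top}. Since $v\le u$, we have $\nu_v(t)\to\nu(t)$ at each regular value of $u$.

Where $\nabla v\ne0$, let $n=\nabla v/|\nabla v|$ and let $K$ be the Gauss curvature of the level set. With $F=-\Delta v$, the Bochner formula and the Gauss equation give Stern's identity (\cite{Stern}; see \cite[Section 2]{CM} for this form)
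$$
-\Delta|\nabla v|=\frac{|\nabla^2v|^2+F^2-2F\,\nabla^2v(n,n)}{2|\nabla v|}+\partial_nF+\Big(\frac S2-K\Big)|\nabla v| .
$$
For $F=h|\nabla v|$ the terms in $\nabla^2v(n,n)$ cancel. By \eqref{h} we get, off $B$,
\begin{equation}\label{pointwise}
-\Delta|\nabla v|\ge\tfrac12Q_v-\big(\varepsilon h+\tfrac12S_-+K\big)|\nabla v| .
\end{equation}
On $\partial\Omega$ the vector $n$ points inward, and $\partial_n|\nabla v|=(h-\dv n)|\nabla v|\ge0$. Hence for $\varphi_\eta=(|\nabla v|^2+\eta^2)^{1/2}$,
$$
-\int_\Omega\theta(v)\,\Delta\varphi_\eta+\int_\Omega\theta'(v)\,\nabla v\cdot\nabla\varphi_\eta\le0 .
$$
By the Bochner formula, $-\Delta\varphi_\eta$ is bounded below on $\{v\le T\}$ uniformly in $\eta$, and it is non-negative almost everywhere on the critical set. Fatou's lemma therefore gives
$$
-\int_{\{\nabla v\ne0\}}\theta(v)\,\Delta|\nabla v|+\int\theta'(v)J_v\le0,
$$
the first integrand being integrable. Apply the coarea formula, then \eqref{pointwise} and the Gauss--Bonnet bound $\int_{\{v=t\}}K\le4\pi\nu_v(t)$. With \eqref{energy}, this gives \eqref{level} for $v$, with the extra term $\varepsilon\lambda\|\theta\|_\infty$ on the right.

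Now pass to the limit along the exhaustion. We use Fatou's lemma for $Q_v$, local convergence for $\theta'(v)J_v$, and dominated convergence for $\nu_v$. The term in $S_-$ converges, since its tails are uniformly small by \eqref{energy} and $S_-\in L^2$. Letting $\varepsilon\to0$ proves \eqref{level}.

\smallskip\noindent{\it Step 2.} By \eqref{level}, $Q$ is integrable on each set $\{u<T\}$. Let $E=\chi|\nabla u|^{1/2}$, with $\chi$ as above. By \eqref{flux}, $E\in L^4$. Hence the functions $(E-\eta)_+$ belong to $W^{1,2}(N)$, and their gradients are bounded in $L^2$ uniformly in $\eta>0$. Completeness and (H1) give $E\in L^6$. Thus $|\nabla u|^3$ and $J$ are integrable on each $\{u<T\}$. Near the pole, $|\nabla u|^3u^{-4}$ and $Ju^{-3}$ are $O(d^{-2})$.

Two facts follow. First, by approximation, \eqref{level} holds for every smooth $\theta\ge0$ on $[0,\infty)$ with $\theta=O(t^{-2})$ and $\theta'=O(t^{-3})$ at infinity. Second, let $\gamma$ be smooth on $[0,\infty)$ with $\gamma=O(t^{-3})$ and $\gamma'=O(t^{-4})$. The field $\gamma(u)|\nabla u|\nabla u$ and its divergence are then integrable, and the field has no flux at $y$. By completeness,
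\begin{equation}\label{parts}
\int\gamma'(u)|\nabla u|^3+\int\gamma(u)J=0 .
\end{equation}

\smallskip\noindent{\it Step 3.} Since $\nabla^2u$ is trace-free, $Q\ge\frac32J^2/|\nabla u|^3$. Hence
$$
\tfrac12\theta Q+(\theta'+\gamma)J+\gamma'|\nabla u|^3\ge\Big(\gamma'-\frac{(\theta'+\gamma)^2}{3\theta}\Big)|\nabla u|^3 .
$$
For $\theta(t)=(1+t)^{-2}$ and $\gamma(t)=-2t^{-1}(1+t)^{-2}$, the coefficient on the right is
$$
\frac{2+8t+2t^2}{3t^2(1+t)^4}\ge\frac23\,\frac{\omega(t)}{t^3}.
$$
Add \eqref{level} and \eqref{parts} for the translates $\theta(\cdot+\eta)$ and $\gamma(\cdot+\eta)$. With $u_\eta=u+\eta$,
$$
\frac23\int\omega(u_\eta)|\nabla\log u_\eta|^3\le4\pi\int_0^\infty\theta\,\nu\,dt+\frac12\int\omega(u_\eta)\,S_-\,|\nabla\log u_\eta| .
$$
The left-hand side is finite by Step 2. Use Young's inequality on the last term and let $\eta\to0$. This proves the bound for $|\nabla\log u|^3$. The bound for $\theta(u)Q=\omega(u)Q/u$ then follows from \eqref{level}, because
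$|\theta'(u)J|\le\frac14\theta(u)Q+4\,\omega(u)|\nabla\log u|^3$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We recall the effect of a conformal change $\tilde g=\phi^4g$. If $(\Delta+V)\phi=0$, then $d\tilde\mu=\phi^6d\mu$ and, for test functions $f$,
\begin{equation}\label{ground}
\begin{gathered}
\tilde S=\phi^{-4}(S-8V),\qquad\tilde\Delta f=\phi^{-5}(\Delta+V)(\phi f),\\
\int|\tilde\nabla f|_{\tilde g}^2\,d\tilde\mu=\int\big(|\nabla(\phi f)|^2+V(\phi f)^2\big)\,d\mu .
\end{gathered}
\end{equation}

\smallskip\noindent{\it Step 1: reductions.}
By scaling we may take $r=1$. We may also assume $S_-\in L^2$, as follows.

Let $\beta$ be smooth, with $0\le\beta(t)\le\max(-t,0)$, $\beta=0$ on $[-1,\infty)$ and $\beta(t)=-t$ for $t\le-2$. Let $W_j=\frac18\chi_j\beta(S)$, where the smooth function $0\le\chi_j\le1$ vanishes on a ball $B(o,j)$ and equals $1$ off a compact set. Then $W_j\to0$ in $L^{6/5}\cap L^{3/2}$. For large $j$, (H1) and the Lax--Milgram lemma give a solution $\zeta_j\ge0$ of $(\Delta-W_j)\zeta_j=W_j$ with $\|\zeta_j\|_6\to0$. Being harmonic on $B(o,j)$, it tends to $0$ in $C^\infty_{\rm loc}$.

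By \eqref{ground} with $V=-W_j$, the complete metrics $(1+\zeta_j)^4g$ satisfy (H1)--(H3) with constants $2A,b,\kappa$. The negative parts of their scalar curvatures are in $L^2$, since $(S+8W_j)_-\le\min(S_-,2)$ off a compact set. As \eqref{G3} and \eqref{smooth} involve only compactly supported data, they pass to the limit.

\smallskip\noindent{\it Step 2: a truncated resolvent.}
Let $R(x,z)=\int_0^\infty e^{-t}p_t(x,z)\,dt$ be the kernel of $(I+\Delta)^{-1}$. The heat kernel bound gives $G\le R+C$ and
\begin{equation}\label{Rq}
\int R(x,z)^q\,d\mu(z)\le C_q,\qquad1\le q<3 .
\end{equation}
Fix $y\in M$ and a regular value $\delta<1$ of $G_y$. Let $V=\beta_0(G_y/\delta)$, where $\beta_0$ is a fixed smooth non-decreasing function equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Then $V\in C_c^\infty(M)$. Let $k(x,z)=k_z(x)$ be the minimal Green kernel of $\Delta+V$. It is symmetric, $R\le k\le G$, and for every $x$
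\begin{equation}\label{kq}
\int Vk_x\le1,\qquad\int Vk_x^q\le C_q\quad(1\le q<3).
\end{equation}
As $\delta\downarrow0$, $V$ increases to $1$ and $k$ decreases to $R$, by the Feynman--Kac formula. The convergence $k_y\to R_y$ holds in $C^1_{\rm loc}(M\setminus\{y\})$. All estimates below are uniform in $y$ and $\delta$.

We claim that
\begin{equation}\label{entropy}
\int Vk_y\,\log_+(1/k_y)\le C .
\end{equation}
Write $k=k_y$, $G=G_y$, and test the equation for $k$ with $\psi=(\delta^{-1/2}-G^{-1/2})_+$. Since $\psi(y)=\delta^{-1/2}$ and $\int Vk\le1$,
$$
\int Vk\,\max(G,\delta)^{-1/2}\le\int\nabla k\cdot\nabla\psi\le\frac34\int_{\{G>\delta\}}k\,G^{-1/2}|\nabla\log G|^2 .
$$
The second inequality is an integration by parts, in which the term on $\{G=\delta\}$ is negative and there is no contribution from $y$.

By $k\le G$ and \eqref{flux}, the set $\{G>1\}$ contributes at most $2$ to the last integral. On a shell $\{\tau<G\le2\tau\}$ with $\tau\le1/2$, Lemma \ref{green} applied to $G/\tau$ gives $\int|\nabla\log G|^3\le C$. On the part of the shell where $G>\delta$ we have $V=1$, so there $\int k^3\le4\tau^2$. By H\"older's inequality the shell contributes at most $C\tau^{1/6}$. Summing over dyadic $\tau$ gives $\int VkG^{-1/2}\le C$.

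Where $k>\min(G,1)^{12}$, we have $\log_+(1/k)\le CG^{-1/2}$. Elsewhere $k\log_+(1/k)\le C\min(G,1)^6$, whose integral is at most $CA^3$ by (H1) and \eqref{flux}. This proves \eqref{entropy}.

\smallskip\noindent{\it Step 3: a random conformal factor.}
Let $\phi_0(x)=1-\int Vk_x$. It solves $(\Delta+V)\phi_0=0$ and tends to $1$ at infinity, so it has a positive infimum. Let $\Z$ be a Poisson process on $M$ with the finite intensity $V\,d\mu$, and set
$$
\phi=\phi_0+\sum_{z\in\Z}k_z .
$$
We use the formula for the Laplace functional and Mecke's formula \cite[Theorems 3.9 and 4.1]{LP}. The latter states that, for $F\ge0$,
$$
\EE\sum_{z\in\Z}F(z,\Z)=\int\EE\,F(z,\Z\cup\{z\})\,V(z)\,d\mu(z).
$$
We claim that for every $x$,
\begin{equation}\label{moments}
\EE\,\phi(x)=1,\qquad\EE\,\nabla\phi(x)=0,\qquad\EE\,\phi(x)^q\le C_q\quad(-2\le q<3).
\end{equation}
The first two identities are immediate. For $q\ge2$, Mecke's formula gives
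$$
\EE\,\phi(x)^q\le C_q\Big(\EE\,\phi(x)^{q-1}+\int Vk_x^q\Big).
$$
With \eqref{kq} this settles $q=2$, and then $2<q<3$.

It remains to treat $q=-2$. The Laplace functional gives $\EE\,e^{-\tau\phi(x)}\le e^{-\Psi(\tau)/2}$, where
$$
\Psi(\tau)=\tau\phi_0(x)+\int V\min(1,\tau k_x).
$$
The flux of $k_x$ through a regular level $t$ is $P(t)=\phi_0(x)+\int_{\{k_x<t\}}Vk_x$, which is non-decreasing in $t$. Hence $\int_{\{k_x<t\}}|\nabla k_x|^2\le tP(t)$, and (H1) gives $\mu\{k_x\ge t\}\le(AP(t)/t)^3$. Since $\Psi'(\tau)=P(1/\tau)$ almost everywhere,
$$
\Psi(\tau)=\tau\Psi'(\tau)+\int_{\{k_x\ge1/\tau\}}V\le\tau\Psi'(\tau)+\big(A\tau\Psi'(\tau)\big)^3 .
$$
Also $\min(1,a)\ge a-a^2/4$, so $\Psi(\tau)\ge\tau-C\tau^2$ by \eqref{kq}. As $\Psi$ is increasing, $\Psi(1)\ge c>0$. It follows that $\tau\Psi'\ge c\,\Psi^{1/3}$ for $\tau\ge1$, and so $\Psi(\tau)\ge c(\log\tau)^{3/2}$. Therefore
$\EE\,\phi(x)^{-2}=\int_0^\infty\tau\,\EE\,e^{-\tau\phi(x)}\,d\tau\le C$.

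\smallskip\noindent{\it Step 4: counting components.}
Almost surely $y\notin\Z$. Equip $N=M\setminus\Z$ with $\tilde g=\phi^4g$. This metric is complete, since $\phi$ is bounded below and is comparable to $d(\cdot,z)^{-1}$ near each $z\in\Z$. By \eqref{ground} it satisfies (H1), and $\tilde S_-\in L^{3/2}\cap L^2$. Also $b(N)\le b+\#\Z$. From now on write $k=k_y$ and
$$
u=k/\phi .
$$
This function is $\tilde g$-harmonic off $y$ and tends to $0$ at every end of $N$. It is therefore a multiple of the Green function of $N$, and Lemma \ref{green} applies to it. We show that
\begin{equation}\label{count}
\EE\int_0^\infty\frac{\nu(t)\,dt}{(1+t)^2}\le C .
\end{equation}

Extend $u$ by $0$ on $\Z$; it is then locally Lipschitz on $M\setminus\{y\}$. Let $t$ be a regular value. Lemma \ref{top}, applied in $M$, gives $\nu(t)\le b+1+n(t)$, where $n(t)$ is the number of relatively compact components $W$ of $\{u<t\}$. Each such $W$ meets $\Z$, by the maximum principle. In $W$,
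$$
\dv(\phi^2\nabla u)=\dv(\phi\nabla k-k\nabla\phi)=\sum_{z\in W\cap\Z}k(z)\,\delta_z .
$$
So the compactly supported Lipschitz function $\psi=(1-u/t)\mathbf 1_W$ satisfies
$$
\int\phi^2|\nabla\psi|^2=\frac1t\sum_{z\in W\cap\Z}k(z).
$$
Put $e_z=\int\phi^{-2}|\nabla G_z|^2$. For every $z\in W\cap\Z$,
$$
1=\psi(z)^2=\Big(\int\nabla\psi\cdot\nabla G_z\Big)^2\le e_z\int\phi^2|\nabla\psi|^2 .
$$
Choosing $z$ with the smallest $e_z$, we find $\sum_{z\in W\cap\Z}e_zk(z)/t\ge1$. Hence
$$
n(t)\le\sum_{z\in\Z}\min\big(1,e_zk(z)/t\big).
$$
Adding $z$ to $\Z$ replaces $\phi$ by $\phi+k_z\ge c\min(\phi,1)(1+G_z)$. By \eqref{moments} and \eqref{flux},
$$
\EE\int(\phi+k_z)^{-2}|\nabla G_z|^2\le C\int(1+G_z)^{-2}|\nabla G_z|^2=C .
$$
By Mecke's formula and concavity, the expectation of the bound for $n(t)$ is at most $\int V\min(1,Ck/t)$. Integration against $(1+t)^{-2}dt$ gives at most $C\int Vk\,(1+\log_+(1/k))$. Now \eqref{count} follows from \eqref{kq} and \eqref{entropy}.

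\smallskip\noindent{\it Step 5: averaging.}
The curvature term in Lemma \ref{green} is also bounded on average. By \eqref{ground}, $\omega(u)\le\min(1,k/\phi)$ and \eqref{moments},
$$
\EE\int\omega(u)\tilde S_-^{3/2}\,d\tilde\mu\le C\kappa^{3/2}+C\int Vk\;\EE\,\phi^{-1}\le C .
$$
Set $\xi=\nabla\log u$ and $a=|\xi|$. All gradients and norms now refer to $g$, and $\tilde\nabla^2u$ is the Hessian for $\tilde g$. The powers of $\phi$ cancel in both terms on the left in Lemma \ref{green}, so
\begin{equation}\label{avg}
\EE\int\omega(u)\Big(a^3+\frac{|\tilde\nabla^2u|^2}{u^2a}\Big)\,d\mu\le C .
\end{equation}
Put $\sigma=k+\phi$, so that $\omega(u)=k\phi/\sigma^2$, and consider the random vector field
$$
X=k\phi\,\xi=\phi\nabla k-k\nabla\phi .
$$
By \eqref{moments}, $\EE X=\nabla k$. H\"older's inequality gives, pointwise,
$$
|\nabla k|^3\le\EE\big[\omega(u)a^3\big]\,\big(\EE[k\phi\sigma]\big)^2\le C\,(k+k^2)^2\;\EE\big[\omega(u)a^3\big].
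$$
With $a_0=|\nabla\log k|$, we deduce from \eqref{avg} that
\begin{equation}\label{kernel}
\int\omega(k)\,a_0^3=\int\frac{|\nabla k|^3}{(k+k^2)^2}\le C .
\end{equation}
By Fatou's lemma, the same bound holds for $R_y$. For $f\in C_c^\infty(M)$ and $F=(I+\Delta)f$, H\"older's inequality and \eqref{Rq} give
$$
|\nabla f(x)|^3\le C\int\frac{|\nabla_xR(x,y)|^3}{\big(R(x,y)+R(x,y)^2\big)^2}\,|F(y)|^3\,d\mu(y).
$$
Integrating in $x$ proves \eqref{G3}.

\smallskip\noindent{\it Step 6: half a derivative.}
We have $|\nabla\log\phi|\le a+a_0$ and $|\nabla^2u-\tilde\nabla^2u|\le C|\nabla\log\phi|\,|\nabla u|$. Hence
$|\nabla\xi|\le|\tilde\nabla^2u|/u+Ca(a+a_0)$.
Moreover, by \eqref{moments},
$$
\EE\,\omega(u)\le\EE\min(k/\phi,\phi/k)\le C\omega(k),\qquad\EE[\omega(u)\sigma^3]\le C(k+k^2).
$$
So \eqref{avg}, \eqref{kernel} and \eqref{kq} imply
\begin{equation}\label{D}
\EE\int_{\{V=1\}}D\le C,\qquad D:=\omega(u)\Big(\frac{|\nabla\xi|^2}a+(a+a_0+\sigma)^3\Big).
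\end{equation}

Let $\varepsilon=1-2s\in(0,1)$ and truncate $X$ by setting
$$
X_\Lambda=\min\Big(1,\Big(2-\frac{a+\sigma}\Lambda\Big)_+\Big)\,X .
$$
This field vanishes near $y$ and near $\Z$, and it is locally Lipschitz on $M$. It differs from $X$ only where $a+\sigma>\Lambda$. There
$$
|X-X_\Lambda|^2\le k^2\phi^2(a+\sigma)^2\le D\,\frac{k\phi\sigma^2}{a+\sigma}\le\Lambda^{-2s}\,D\,k\phi\,\sigma^{2-\varepsilon}.
$$
Its gradient vanishes where $a+\sigma>2\Lambda$. Elsewhere, using $|\nabla a|\le|\nabla\xi|$ and $|\nabla\sigma|\le\sigma(a+a_0)$, we get
$$
|\nabla X_\Lambda|^2\le Ck^2\phi^2\big(|\nabla\xi|+a(a+a_0)\big)^2\le CD\,k\phi\,\sigma^2a\le C\Lambda^{2-2s}\,D\,k\phi\,\sigma^{2-\varepsilon}.
$$
By \eqref{moments}, $\EE[k\phi\,\sigma^{2-\varepsilon}]\le C_s\,m(k)$, where $m(t)=t+t^{3-\varepsilon}$.

Take $\delta$ so small that $V=1$ on the support of $Y$. We have
$$
\langle\nabla k,LY\rangle=\EE\langle X-X_\Lambda,LY\rangle+\EE\langle\nabla X_\Lambda,\nabla Y\rangle .
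$$
The Cauchy--Schwarz inequality and \eqref{D} give
$$
|\langle\nabla k,LY\rangle|^2\le C_s\,\Lambda^{-2s}\int m(k)\,\big(|LY|^2+\Lambda^2|\nabla Y|^2\big).
$$
Let $\delta\to0$. By dominated convergence, after moving the gradient off $k$ on the left, the same inequality holds with $R_y$ in place of $k$. Integrating in $y$ and using \eqref{Rq},
$$
\int|\langle\nabla R_y,LY\rangle|^2\,d\mu(y)\le C_s\,\Lambda^{-2s}\big(\|LY\|_2^2+\Lambda^2\|\nabla Y\|_2^2\big).
$$
Since $\langle\nabla f,LY\rangle=\int F(y)\,\langle\nabla R_y,LY\rangle\,d\mu(y)$, this proves \eqref{smooth}. \qed

\section{Counterexamples}\label{counter}

\begin{proof}[Proof of Theorem \ref{sharp}, {\rm (i)}]
We use the obstruction of Carron, Coulhon and Hassell \cite{CCH} on the Schwarzschild manifold $\big(\RR^3\setminus\{0\},(1+|x|^{-1})^4dx^2\big)$. This manifold satisfies (H1)--(H3) with $S=0$. The function $u=(1+|x|)^{-1}$ is harmonic and $\nabla u\in L^2\cap L^3$, so $\Pi\nabla u=0$.

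The $L^3$ norm of a gradient is conformally invariant. Logarithmic cut-offs at $0$ and at infinity therefore show that $\nabla u$ is an $L^3$ limit of gradients of test functions. If $(R_3)$ held, then together with $(R_{3/2})$ it would make $\Pi$ bounded on $L^3$. We would get $\Pi\nabla u=\nabla u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, {\rm (ii)} and {\rm (iii)}]
Let $P=\RR^2\#\RR^2$. Its heat kernel is $O(t^{-1})$, and $(R_p)$ fails on $P$ for all $p>2$ \cite{CD}. The product $P\times\mathbb S^1$ satisfies (H2) and (H3). The product $P\times\RR$ satisfies (H2), and also (H1) by \cite{Va}. On either product $(R_p)$ would imply $(R_p)$ on $P$. In the first case use functions independent of the angle. In the second, use $f(x)\chi(\varepsilon t)$, rescale $t$, and let $\varepsilon\to0$.

We treat the failure of (H2) and the dimensions $n\ge4$ together, by conformally flat metrics of the type studied in \cite{SY}. Let $n\ge3$. For each large $j$, choose a $2^{-j}$-separated set $E_j$ of about $2^{nj}$ points in the ball $B(10je_1,1)\subset\RR^n$, with distinct first coordinates. Define $\rho_j$ by $\rho_j^{n-2}=j^{-2}2^{-nj}$, so that $\rho_j=o(2^{-j})$. Put
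$$
\phi_1(x)=1+\sum_j\sum_{a\in E_j}\Big(\frac{\rho_j}{|x-a|}\Big)^{n-2}.
$$
On the shell $U_a=\{\rho_j\le|x-a|\le2\rho_j\}$, $a\in E_j$, the sum of the terms other than that of $a$ is bounded, together with its gradient, uniformly in $a$ and $j$.

If $n=3$, let $\Gamma=\bigcup_jE_j$, $\phi=\phi_1$ and $U_a'=U_a$. If $n\ge4$, let $\Gamma=\{\gamma(t):t\ge0\}$ be a smooth graph over the half-axis $[0,\infty)e_1$ passing through all these points. Choose compact sets $U_a'\subset U_a\setminus\Gamma$ with at least half the measure of $U_a$, and put $\phi=\phi_1+\phi_2$, where
$$
\phi_2(x)=\sum_{l\ge0}\varepsilon_l\int_l^{l+1}|x-\gamma(t)|^{2-n}\,dt .
$$
The set $\bigcup U_a'$ is closed and disjoint from $\Gamma$. We may thus take summable $\varepsilon_l>0$ so small that $\phi_2+|\nabla\phi_2|\le1$ on it.

Equip $N=\RR^n\setminus\Gamma$ with $\tilde g=\phi^{4/(n-2)}dx^2$. Since $\phi$ is harmonic, $\tilde g$ is scalar-flat. The map $\zeta\mapsto\zeta/\phi$ carries the Euclidean Dirichlet and $L^{2n/(n-2)}$ norms to those of $\tilde g$, so the Sobolev inequality holds with the Euclidean constant.

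The metric is complete. This is clear for $n=3$. For $n\ge4$, locally near $\Gamma$ we have $\phi\gtrsim\dist(\cdot,\Gamma)^{3-n}$, and $2(n-3)/(n-2)\ge1$. For $n\ge4$, moreover, a shear maps $N$ onto the complement of a closed half-line. That set is open and star-shaped, so $N$ is diffeomorphic to $\RR^n$.

Let $\chi_j$ be translates of one test function, with $\chi_j=1$ on $B(10je_1,2)$, and let $f_j=\chi_j/\phi$. As $\Gamma$ has zero capacity, $f_j$ lies in the closure of $C_c^\infty(N)$ for the Dirichlet norm, and
$$
\tilde\Delta f_j=\phi^{-\frac{n+2}{n-2}}\,\Delta\chi_j .
$$
Since $\phi\ge1$, these functions are bounded in $L^q(\tilde\mu)$ for every $q\ge2n/(n+2)$.

Suppose that $(R_p)$ holds for some $p>2$, and let $1/q=1/p+1/n$. By the Sobolev inequality, $\tilde\Delta^{-1/2}$ maps $L^q$ to $L^p$ \cite{Va}. Hence $\tilde\nabla f_j=\T\tilde\Delta^{-1/2}(\tilde\Delta f_j)$ is bounded in $L^p(\tilde\mu)$. But on $U_a'$, $a\in E_j$, we have $\phi\simeq1$ and $|\nabla f_j|\simeq\rho_j^{-1}$. Therefore
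$$
\|\tilde\nabla f_j\|_{L^p(\tilde\mu)}^p\gtrsim2^{nj}\rho_j^{n-p}=j^{-2}\rho_j^{2-p}\longrightarrow\infty ,
$$
a contradiction.
\end{proof}

\begin{thebibliography}{HKKZ}

\bibitem[AMO]{AMO} V. Agostiniani, L. Mazzieri and F. Oronzio, {\em A Green's function proof of the positive mass theorem}, arXiv:2108.08402.

\bibitem[ACDH]{ACDH} P. Auscher, T. Coulhon, X.T. Duong and S. Hofmann, {\em Riesz transform on manifolds and heat kernel regularity}, Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004), 911--957.

\bibitem[AM]{AM} P. Auscher and J.M. Martell, {\em Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part IV: Riesz transforms on manifolds and weights}, Math. Z. {\bf 260} (2008), 527--539.

\bibitem[Ba]{Ba} D. Bakry, {\em \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987.

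\bibitem[Ca]{Ca} G. Carron, {\em $L^2$ harmonic forms on non-compact Riemannian manifolds}, lecture notes, 2007.

\bibitem[CCH]{CCH} G. Carron, T. Coulhon and A. Hassell, {\em Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends}, Duke Math. J. {\bf 133} (2006), 59--93.

\bibitem[CDLY]{CDLY} P. Chen, X.T. Duong, J. Li and L. Yan, {\em Riesz transforms on complete Riemannian manifolds for $p>2$}, arXiv:2611.35488.

\bibitem[CMO]{CMO} P. Chen, J. Magniez and E.M. Ouhabaz, {\em Riesz transforms on non-compact manifolds}, arXiv:1411.0137.

\bibitem[CJLL]{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, {\em The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem[CM]{CM} T.H. Colding and W.P. Minicozzi II, {\em Gradient estimates for scalar curvature}, arXiv:2501.17947.

\bibitem[CD]{CD} T. Coulhon and X.T. Duong, {\em Riesz transforms for $1\le p\le2$}, Trans. Amer. Math. Soc. {\bf 351} (1999), 1151--1169.

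\bibitem[CDL]{CDL} T. Coulhon, X.T. Duong and X.-D. Li, {\em Littlewood--Paley--Stein functions on complete Riemannian manifolds for $1\le p\le2$}, Studia Math. {\bf 154} (2003), 37--57.

\bibitem[CJKS]{CJKS} T. Coulhon, R. Jiang, P. Koskela and A. Sikora, {\em Gradient estimates for heat kernels and harmonic functions}, arXiv:1703.02152.

\bibitem[Da]{Da} E.B. Davies, {\em Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem[De]{De} B. Devyver, {\em A Gaussian estimate for the heat kernel on differential forms and application to the Riesz transform}, arXiv:1011.5036.

\bibitem[Fi]{Fi} A. Figalli, {\em A simple proof of the Morse--Sard theorem in Sobolev spaces}, Proc. Amer. Math. Soc. {\bf 136} (2008), 3675--3681.

\bibitem[GT]{GT} D. Gilbarg and N.S. Trudinger, {\em Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[He]{He} D. He, {\em Riesz transform on complete Riemannian manifolds via harmonic annihilation}, arXiv:2612.03371.

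\bibitem[HSU]{HSU} H. Hess, R. Schrader and D.A. Uhlenbrock, {\em Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds}, J. Differential Geom. {\bf 15} (1980), 27--37.

\bibitem[HKKZ]{HKKZ} S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, {\em Rigid comparison geometry for Riemannian bands and open incomplete manifolds}, arXiv:2209.12857.

\bibitem[Ji]{Ji} R. Jiang, {\em Riesz transform via heat kernel and harmonic functions on non-compact manifolds}, arXiv:1710.00518.

\bibitem[LP]{LP} G. Last and M. Penrose, {\em Lectures on the Poisson process}, Cambridge University Press, 2018.

\bibitem[MW]{MW} O. Munteanu and J. Wang, {\em Comparison theorems for three-dimensional manifolds with scalar curvature bound}, arXiv:2105.12103.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, {\em Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. {\bf 92} (1988), 47--71.

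\bibitem[St]{St} E.M. Stein, {\em Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton University Press, 1970.

\bibitem[Ste]{Stern} D. Stern, {\em Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. {\bf 122} (2022), 259--269.

\bibitem[Str]{Str} R.S. Strichartz, {\em Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. {\bf 52} (1983), 48--79.

\bibitem[Va]{Va} N.Th. Varopoulos, {\em Hardy--Littlewood theory for semigroups}, J. Funct. Anal. {\bf 63} (1985), 240--260.

\end{thebibliography}

\end{document}
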